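\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Hom}{Hom}

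\title{Hida and Coleman families of mock modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $p$-adic families of mock modular forms whose shadows run through a Hida or Coleman family of cusp forms, which answers a question of Mazur for cuspidal shadows. Over the Iwasawa algebra, non-constant families exist if and only if poles are allowed in every supersingular disc.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A harmonic Maass form of weight $2-k$ is the sum of a $q$-series, called a mock modular form, and a non-holomorphic integral of a modular form of weight $k$, called its shadow \cite{BF}. By the work of Hida \cite{Hida86}, Coleman \cite{Col97} and Coleman--Mazur \cite{CM}, the shadows move in $p$-adic families. Mazur asked whether something like the eigencurve exists for harmonic Maass forms themselves (see \cite{Wagner}).

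Wagner \cite{Wagner} gave a positive answer for two families whose shadows are Eisenstein series. Their members are Hecke eigenforms with explicit coefficients. When the shadow is a non-zero cusp form, there are two obstacles. First, the coefficients are expected to be transcendental in general. Second, the form has a pole. It is therefore at best an eigenform modulo modular forms, and the shadow does not single out a $q$-series.

Guerzhoy, Kent and Ono \cite{GKO} removed the first obstacle. The coefficients become algebraic after one adds the Eichler integral of a cusp form, and this Eichler integral can then be adjusted $p$-adically. Their work led to a $p$-adic theory in a fixed weight \cite{BGK}, \cite{CC}. As far as we know, no family with varying weight and cuspidal shadows has been constructed.

In this paper we construct such families, for even weight and trivial character. Mazur's question is not a formal conjecture, and we read it in the literal sense of interpolating all the Fourier coefficients. Over the Iwasawa algebra, the answer depends on the poles. It is negative for the usual harmonic Maass forms, whose poles lie at the cusps. It is positive for the polar harmonic Maass forms of \cite{BK}, provided that a pole is allowed in each supersingular disc.

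We now state our results. Let $p\geq 5$ be a prime and let $N\geq 1$ be prime to $p$. Unless we say otherwise, forms have level $\Gamma_0(N)$ and $k\geq 4$ is even. The Eichler integral of a cusp form $f=\sum a_nq^n\in S_k$ is $\tilde f=\sum n^{1-k}a_nq^n$. Fix a monic polynomial $\Phi\in\ZZ[x]$. We call \emph{mock modular form} any series
\[ M^++\tilde f+c, \]
where $f\in S_k$, $c$ is a constant, and $M^+$ is the meromorphic part of a harmonic Maass form of weight $2-k$ with cuspidal shadow, whose poles lie at the cusps and at the zeros of $\Phi(j)$. The space $H^\Phi_{2-k}$ of these series is defined over $\QQ$, and we write $H_{2-k}$ for the subspace where the only pole is at $\infty$ (see Section~\ref{sec-mock}). Using the Petersson product, we view the shadow of $m$ as a linear form $\sh(m)$ on $S_k$. We let $H^\Phi_{2-k}(\ZZ_p)=H^\Phi_{2-k}(\QQ_p)\cap\ZZ_p((q))$. Integrality leaves no freedom in the choice of $f$, and it forces the shadow to be ordinary (Proposition~\ref{prop-integral}).

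Fix an even integer $k_0$ with $4\leq k_0\leq p+1$, and let $\cK=k_0+(p-1)\ZZ_{\geq0}$. Let $\Lambda=\ZZ_p[[t]]$. A subscript $k$ denotes the specialization $t\mapsto(1+p)^k-1$. A \emph{$\Lambda$-adic mock modular form} is a series $\mm\in\Lambda((q))$ such that $\mm_k\in H^\Phi_{2-k}(\ZZ_p)$ for all $k\in\cK$. We write $\bH^\Phi$ for the module of these series. Let $\bS$ be Hida's module of ordinary $\Lambda$-adic cusp forms, and let $e$ be the ordinary projector. An element $\lambda\in\Hom_\Lambda(\bS,\Lambda)$ gives a linear form $\lambda_k\circ e$ on $S_k(\ZZ_p)$ for each $k\in\cK$. We say that $\Phi$ \emph{covers the supersingular locus} if its reduction modulo $p$ vanishes at every supersingular $j$-invariant.

\begin{thm}[Existence of families]\label{thm-exist}
Assume that $\Phi$ covers the supersingular locus. For every $\lambda\in\Hom_\Lambda(\bS,\Lambda)$, there is a $\Lambda$-adic mock modular form $\mm\in\Lambda[[q]]$ such that $\sh(\mm_k)=\lambda_k\circ e$ for all $k\in\cK$.
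\end{thm}

For example, take $N=1$, $p=11$, $k_0=12$ and $\Phi=x(x-1728)$. We obtain an $11$-adic family, with poles only at the elliptic points, whose shadows run through the Hida family of $\Delta$.

The proof uses $p$-adic Serre duality. Boxer and Pilloni \cite[\S4.3]{BP} showed that the dual of a space of Hida families is the ordinary part of the degree one coherent cohomology of the ordinary locus, with compact support. We need an explicit form of this duality, in which Laurent series are paired by the constant term of their product, as in \cite{DJ}. We prove it directly.

Let $\bA^\Phi\subseteq\bH^\Phi$ be the submodule of series whose specializations are all meromorphic modular forms.

\begin{thm}[Control theorem]\label{thm-control}
Assume that $\Phi$ covers the supersingular locus and that $k_0\neq p+1$.
\begin{enumerate}
\item For every $\mm\in\bH^\Phi$ there is a unique $\lambda$ with $\sh(\mm_k)=\lambda_k\circ e$ for all $k\in\cK$. This gives an exact sequence
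\[0\longrightarrow\bA^\Phi\oplus\Lambda\longrightarrow\bH^\Phi\longrightarrow\Hom_\Lambda(\bS,\Lambda)\longrightarrow0.\]
\item For every $k\in\cK$, the specialization map $\bH^\Phi\rightarrow H^\Phi_{2-k}(\ZZ_p)$ is surjective.
\end{enumerate}
\end{thm}

The condition on $k_0$ cannot be dropped (Remark~\ref{rem-11}), and we do not classify the families when $k_0=p+1$. The condition on $\Phi$ is also necessary.

\begin{thm}\label{thm-nogo}
If $\Phi$ does not cover the supersingular locus, for instance if $\Phi=1$, then every $\Lambda$-adic mock modular form is a constant $c\in\Lambda$.
\end{thm}

These two theorems come from the behavior of the Hecke operator at $p$ near a supersingular point in negative weight, which was analyzed in \cite[\S4.1]{BP}. In spite of Theorem~\ref{thm-nogo}, forms whose only pole is at $\infty$ satisfy Kummer congruences.

\begin{thm}[Kummer congruences]\label{thm-kummer}
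Let $\lambda\in\Hom_\Lambda(\bS,\Lambda)$ and $n\geq1$. Let $k\leq k'$ be elements of $\cK$ with $k\equiv k'\bmod p^{n-1}$. There exists $m'\in H_{2-k'}(\ZZ_p)$ with shadow $\lambda_{k'}\circ e$. Every such $m'$ is congruent modulo $p^n$ to an element of $H_{2-k}(\ZZ_p)$ with shadow $\lambda_k\circ e$.
\end{thm}

Finally, let $Z$ be an affinoid open of the reduced cuspidal eigencurve, over the component of weight space which contains $\cK$. It carries an eigenform $\bg=\sum a_nq^n$, and we put $\alpha=a_p\in\cO(Z)^\times$. Let $V$ be the substitution $q\mapsto q^p$. Let $Z^{\mathrm{cl}}$ be the set of points $z$ of weight $k\in\cK$ and slope less than $k-1$ such that $\bg_z$ is a $p$-stabilization of a newform $g_z$ of level $N$.

\begin{thm}\label{thm-coleman}
Assume that $\Phi$ covers the supersingular locus and that the slope is positive on $Z$. There is a series $\mm\in\cO(Z)[[q]]$ such that:
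\begin{enumerate}
\item the coefficients of $(1-\alpha^{-1}V)\mm$ are bounded,
\item for every $z\in Z^{\mathrm{cl}}$ of weight $k$, the series $\mm_z$ lies in $H^\Phi_{2-k}$, and its shadow is a non-zero eigenvector with the Hecke eigenvalues of $g_z$ away from $N$.
\end{enumerate}
\end{thm}

The case of positive slope is the easier one, because Coleman's classicality theorem applies to both $p$-stabilizations of $g_z$.

\section{Preliminaries}

\subsection{Serre duality}
Let $\cX$ be the compactified modular stack of level $\Gamma_0(N)$ over $\ZZ[1/6N]$. It is smooth, proper and tame, with geometrically connected fibers. Let $\omega$ be its Hodge bundle and $D$ its divisor of cusps. For a $\ZZ[1/6N]$-algebra $R$ and an even integer $w$, we put
\[A_w(R)=\HH^0(\cX_R\setminus\infty,\omega^w),\qquad B_w(R)=\HH^0(\cX_R\setminus\infty,\omega^w(-D)).\]
These modules commute with base change, since $\cX\setminus\infty$ is tame and has an affine coarse space. We embed them in $R((q))$ by the $q$-expansion. For $m,f\in R((q))$, we let $\langle m,f\rangle$ be the constant term of $mf$.

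\begin{lem}\label{lem-duality}
\leavevmode
\begin{enumerate}
\item The pairing identifies $R((q))/A_{2-k}(R)$ with the $R$-linear dual of $B_k(R)$. It identifies $R((q))/(A_{2-k}(R)+qR[[q]])$ with the dual of $B_k(R)\cap R[[q]]$.
\item If $R$ is a field, a Laurent series orthogonal to $A_{2-k}(R)$ belongs to $B_k(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\geq0$, the line bundle $\omega^{2-k}(-n\infty)$ has negative degree. Its $\HH^0$ vanishes, and its $\HH^1$ is finite projective and commutes with base change. We have
\[\HH^1(\cX_R,\omega^{2-k}(-n\infty))=R((q))/(A_{2-k}(R)+q^nR[[q]]).\]
By Serre duality and the isomorphism $\Omega^1\simeq\omega^2(-D)$, this module is dual to
\[\HH^0(\cX_R,\omega^k(-D+n\infty))=B_k(R)\cap q^{1-n}R[[q]],\]
and the pairing is the residue of $mf\,dq/q$. The case $n=1$ is the second assertion of (1). The groups $\HH^1$ are extensions of $\HH^1(\cX_R,\omega^{2-k})$ by $R[[q]]/q^n$, so their limit over $n$ is $R((q))/A_{2-k}(R)$. This gives the first assertion. For (2), we apply the same argument to $\omega^k(-D-n\infty)$ for large $n$.
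\end{proof}

\subsection{Mock modular forms}\label{sec-mock}
Let $K$ be a field of characteristic zero. Let $A^\Phi_w(K)$ be the space of quotients $f/\Phi(j)^n$, where $f$ is a form of weight $w$ over $K$ which is holomorphic away from the cusps. Since $\Phi(j)$ is a unit in $\ZZ((q))$, the elements of $A^\Phi_w(\QQ_p)$ have bounded coefficients. For each of our spaces, the $\ZZ_p$-points are the $\QQ_p$-points which lie in $\ZZ_p((q))$. For $A_w$ and $B_w$, this agrees with the previous definition by the $q$-expansion principle.

Let $\theta=q\,d/dq$. By Bol's identity, $\theta^{k-1}$ intertwines the slash actions of weights $2-k$ and $k$. It kills the constant terms at the cusps, and it does not remove any pole. Therefore $\theta^{k-1}A_{2-k}\subseteq B_k$, and
\begin{equation}\label{eq-bol}
\text{a meromorphic form $a$ of weight $2-k$ with $\theta^{k-1}a\in B_k$ belongs to $A_{2-k}$.}
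\end{equation}

\begin{defi}
We let
\[H_{2-k}(K)=\{m\in K((q))\mid\theta^{k-1}m\in B_k(K)\},\qquad H^\Phi_{2-k}(K)=H_{2-k}(K)+A^\Phi_{2-k}(K).\]
For $m\in H_{2-k}(K)$ and $a\in A^\Phi_{2-k}(K)$, the shadow $\sh(m+a)$ is the linear form $\langle m,-\rangle$ on $S_k(K)$.
\end{defi}

The shadow is well defined by \eqref{eq-bol} and Lemma~\ref{lem-duality}.

\begin{lem}\label{lem-kernel}
An element of $H^\Phi_{2-k}(K)$ has shadow zero if and only if it has the form $a+\tilde f+c$ with $a\in A^\Phi_{2-k}(K)$, $f\in S_k(K)$ and $c\in K$. In particular, $H_{2-k}(K)/A_{2-k}(K)$ is finite dimensional.
\end{lem}

\begin{proof}
Such series clearly have shadow zero. Conversely, let $m\in H_{2-k}(K)$ be orthogonal to $S_k(K)$. The space $S_k(K)$ is the kernel of the constant term on $B_k(K)\cap K[[q]]$, so $m-c$ is orthogonal to the latter space for some $c\in K$. By Lemma~\ref{lem-duality}, there is $a\in A_{2-k}(K)$ with $m-c-a\in qK[[q]]$. Then $f=\theta^{k-1}(m-c-a)$ is a cusp form, and $m-c-a=\tilde f$.
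\end{proof}

Let us compare this definition with the one in the introduction. We use the following facts from \cite[\S3]{BF} and \cite[Theorem~1.1]{BOR}. For each $P\in q^{-1}\CC[q^{-1}]$, there is a harmonic Maass form $M$ of weight $2-k$ with cuspidal shadow $\xi M$, which is bounded at the cusps other than $\infty$ and satisfies $M^+=P+O(1)$. One has $\theta^{k-1}M^+\in B_k(\CC)$. For $f\in S_k(\CC)$, the number $\langle M^+,f\rangle$ is the Petersson product of $f$ and $\xi M$, suitably normalized.

Thus $M^+\in H_{2-k}(\CC)$, and every shadow arises from such an $M$. Two harmonic forms with the same shadow differ by a meromorphic modular form. Lemma~\ref{lem-kernel} now shows that the two definitions of $H^\Phi_{2-k}(\CC)$ agree.

For a prime $\ell\nmid N$, let $U_\ell(\sum c_nq^n)=\sum c_{\ell n}q^n$ and $V_\ell(\sum c_nq^n)=\sum c_nq^{\ell n}$. We normalize the Hecke operators in weights $k$ and $2-k$ by
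\[T_\ell=U_\ell+\ell^{k-1}V_\ell,\qquad T_\ell^\vee=V_\ell+\ell^{k-1}U_\ell.\]
They preserve $B_k$ and $A_{2-k}$ respectively. They are adjoint for $\langle-,-\rangle$, and $\theta^{k-1}T_\ell^\vee=T_\ell\theta^{k-1}$. Hence $T^\vee_\ell$ preserves $H_{2-k}$, and $\sh(T_\ell^\vee m)=\sh(m)\circ T_\ell$ for $m\in H_{2-k}$. We write $U=U_p$, $V=V_p$ and $T=T_p^\vee$.

\subsection{Results of Hida and Coleman}
Let $E=E_{p-1}$ be the Eisenstein series of level one. Its $q$-expansion is $1$ modulo $p$. Its reduction is the Hasse invariant, which vanishes exactly at the supersingular points, with simple zeros. Limits of $q$-series are uniform in the coefficients, unless we say otherwise.

\subsubsection{Ordinary forms}
Let $\cV_w\subseteq\ZZ_p((q))$ be the set of limits of forms in $\bigcup_iE^{-i}A_{w+i(p-1)}(\ZZ_p)$. These are the $p$-adic modular forms of \cite{Katz}, \cite{Serre}, with a pole allowed at $\infty$. The operator $U$ preserves $\cV_w$, and a high power of $U$ removes the pole of any given element. The projector $e=\lim U^{n!}$ is therefore defined on $\cV_w$. We put
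\[M_k^{\mathrm{ord}}=eM_k(\Gamma_0(Np),\ZZ_p),\qquad S_k^{\mathrm{ord}}=eS_k(\Gamma_0(Np),\ZZ_p).\]
Let $\bM$ be the module of series in $\Lambda[[q]]$ which specialize into $M_k^{\mathrm{ord}}$ for all $k\in\cK$. We define $\bS$ in the same way, using $S_k^{\mathrm{ord}}$. We use the following standard facts (see \cite{Hida86}, \cite[Chapter~7]{Hida93} and \cite{Serre}).

\begin{itemize}
\item[(H1)] We have $e\cV_k=M_k^{\mathrm{ord}}$. The map $e:S_k(\ZZ_p)\rightarrow S_k^{\mathrm{ord}}$ is surjective, and its kernel is the summand on which $T_p$ is topologically nilpotent.
\item[(H2)] The modules $\bM$ and $\bS$ are finite free over $\Lambda$. For $k\in\cK$ we have $\bM\otimes_{\Lambda,k}\ZZ_p=M_k^{\mathrm{ord}}$ and $\bS\otimes_{\Lambda,k}\ZZ_p=S_k^{\mathrm{ord}}$.
\item[(H3)] There is a series $\bE\in1+q\Lambda[[q]]$ such that $\bE_{k_0}=1$, and such that $\bE_k$ is a $p$-adic modular form of level one and weight $k-k_0$ for all $k\in\cK$.
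\end{itemize}

The series $\bE$ is the Eisenstein family, with its weight shifted by $k_0$. Since $\bE_k\equiv1\bmod p$, we have $\bE_k^{-1}\in\cV_{k_0-k}$. Since $S_k^{\mathrm{ord}}$ is saturated in $M_k^{\mathrm{ord}}$, it follows from (H2) that $\bS$ is a direct summand of $\bM$.

\subsubsection{Overconvergent forms}
Let $K$ be a finite extension of $\QQ_p$, and let $M_w^\dagger$ be the space of overconvergent forms of weight $w$ over $K$. It is a union of Banach spaces on which $U$ is compact. It contains $R_w=\bigcup_iE^{-i}M_{w+i(p-1)}(K)$, and we have $\theta^{k-1}M^\dagger_{2-k}\subseteq M_k^\dagger$. We put $C_k=M_k^\dagger/\theta^{k-1}M_{2-k}^\dagger$. The next two results are proved in \cite[\S\S5--6]{Col96}, the first one by means of the comparison theorem of \cite{BC}. They are stated there in level $\Gamma_1$, and our case follows by taking invariants.

\begin{itemize}
\item[(C1)] The map $R_k/\theta^{k-1}R_{2-k}\rightarrow C_k$ is an isomorphism of finite dimensional spaces.
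\item[(C2)] The map $M_k(\Gamma_0(Np),K)\rightarrow C_k$ is an isomorphism on the parts where $U$ has slope less than $k-1$.
\end{itemize}

Let $M_w^\dagger(\infty)\subseteq\cV_w\otimes K$ be the space of overconvergent forms with a pole allowed at $\infty$. It is stable under $U$. Every principal part occurs in $A_{w'}(K)$ for large $w'$, so
\[M_w^\dagger(\infty)=M_w^\dagger+\bigcup_iE^{-i}A_{w+i(p-1)}(K).\]
As $\theta^{k-1}$ is bijective on principal parts, we also have $C_k=M_k^\dagger(\infty)/\theta^{k-1}M_{2-k}^\dagger(\infty)$.

\begin{lem}\label{lem-oc}
An element $m\in H_{2-k}(K)\cap M_{2-k}^\dagger(\infty)$ belongs to $A_{2-k}(K)+K$.
\end{lem}

\begin{proof}
Write $m=r+\varphi$ with $r\in E^{-i}A_{2-k+i(p-1)}(K)$ and $\varphi\in M^\dagger_{2-k}$. The form $\theta^{k-1}\varphi=\theta^{k-1}m-\theta^{k-1}r$ is meromorphic, and its only poles are zeros of $E$. It therefore lies in $R_k$. By (C1), it equals $\theta^{k-1}r'$ for some $r'\in R_{2-k}$. Thus $m-r-r'$ is constant, and $r+r'\in A_{2-k}(K)$ by \eqref{eq-bol}.
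\end{proof}

\section{Integral mock modular forms}

\subsection{Integrality and ordinary shadows}
In this section the weight is fixed. Rational statements close to those of this subsection can be found in \cite{GKO}, \cite{BGK} and \cite{CC}. We need them over $\ZZ_p$, and we begin with a construction.

\begin{lem}\label{lem-construct}
Let $\mu:M_k^{\mathrm{ord}}\rightarrow\ZZ_p$ be a linear form. There is a series $m\in\ZZ_p((q))$, unique modulo $A_{2-k}(\ZZ_p)$, such that
\[\langle m,f\rangle=\mu(ef)\quad\text{for all $f\in B_k(\ZZ_p)$.}\]
It belongs to $H_{2-k}(\ZZ_p)$, and its shadow is $\mu\circ e$.
\end{lem}

\begin{proof}
Existence and uniqueness follow from (H1) and Lemma~\ref{lem-duality}~(1). Let $a\in A_{2-k}(\ZZ_p)$. The series $U^r\theta^{k-1}a$ is divisible by $p^{r(k-1)}$, so $e\theta^{k-1}a=0$. Hence
\[\langle\theta^{k-1}m,a\rangle=-\langle m,\theta^{k-1}a\rangle=0.\]
By Lemma~\ref{lem-duality}~(2), we have $\theta^{k-1}m\in B_k(\QQ_p)$.
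\end{proof}

We put $L_k=H_{2-k}(\ZZ_p)/A_{2-k}(\ZZ_p)$.

\begin{prop}\label{prop-integral}
\leavevmode
\begin{enumerate}
\item If $f\in S_k(\QQ_p)$ and $\tilde f$ has bounded coefficients, then $f=0$.
\item The $\ZZ_p$-module $L_k$ is finite free, and $T$ acts bijectively on it.
\item The shadow of an element of $L_k$ factors through $e$. This gives an exact sequence
\[0\longrightarrow\ZZ_p\longrightarrow L_k\longrightarrow\Hom(S_k^{\mathrm{ord}},\ZZ_p)\longrightarrow0,\]
in which $\ZZ_p$ is the submodule of constants.
\end{enumerate}
\end{prop}

\begin{proof}
The Eichler integrals with coefficients in $\ZZ_p$ form a finitely generated saturated submodule of $q\ZZ_p[[q]]$, which is stable under $T$. Since $T\equiv V\bmod p$, its reduction is a finite dimensional $V$-stable subspace of $q\FF_p[[q]]$. Such a subspace is zero. This proves (1).

By Lemmas~\ref{lem-duality} and~\ref{lem-kernel}, pairing with finitely many elements of $B_k(\ZZ_p)$ embeds $L_k$ in a finite free module. Hence $L_k$ is finite free. It is the direct sum of a part on which $T$ is bijective and a part on which $T$ is topologically nilpotent. Let $m\in H_{2-k}(\ZZ_p)$ represent a class in the second part. There is a monic polynomial $Q\equiv X^d\bmod p$ such that $a=Q(T)m$ lies in $A_{2-k}(\ZZ_p)$.

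Since $UV=1$, we have $U^iT=(1+p^{k-1}U^2)U^{i-1}$ for $i\geq1$. It follows that
\[U^dQ(T)=G(U),\qquad\text{where }G(X)=X^dQ(X^{-1}+p^{k-1}X).\]
The polynomial $G$ has constant term $1$ and is congruent to $1$ modulo $p$. So $G(U)$ is injective on series with bounded coefficients. By the Fredholm alternative, it is bijective on $M_{2-k}^\dagger$.

Choose $r\in M^\dagger_{2-k}(\infty)$ with the same principal part as $m$. Then $G(U)(m-r)=U^da-G(U)r$ is overconvergent and has no pole. By the two properties of $G(U)$, we get $m-r\in M_{2-k}^\dagger$. Lemma~\ref{lem-oc} shows that the class of $m$ in $L_k[1/p]$ is a constant. But $T$ acts on constants by the unit $1+p^{k-1}$, so this class is zero. This proves (2).

By (2), the shadow of an element of $L_k$ vanishes on the summand of $S_k(\ZZ_p)$ where $T_p$ is topologically nilpotent. It therefore factors through $e$, by (H1). Surjectivity in (3) follows from Lemma~\ref{lem-construct}, because a linear form on $S_k^{\mathrm{ord}}$ extends to $M_k^{\mathrm{ord}}$. By (1) and Lemma~\ref{lem-kernel}, an element of $H_{2-k}(\ZZ_p)$ with shadow zero has the form $a+c$, with $a\in A_{2-k}(\QQ_p)$ and $c\in\QQ_p$. If $c\notin\ZZ_p$, then $-a/c$ reduces modulo $p$ to a holomorphic form of negative weight with $q$-expansion $1$. This is impossible, so $a$ and $c$ are both integral. For the same reason, no non-zero constant lies in $A_{2-k}(\ZZ_p)$.
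\end{proof}

\subsection{Reduction modulo $p$}
Let $Q_k$ be the characteristic polynomial of $T$ on $L_k$. It is monic, and its constant term is a unit. A bar denotes reduction modulo $p$.

\begin{lem}\label{lem-modp}
Let $m\in H^\Phi_{2-k}(\ZZ_p)$. Then $\overline Q_k(V)\overline m$ is the $q$-expansion of a rational section of $\omega^{2-k}$ on $\cX_{\FF_p}$, whose poles lie at the cusps and at the zeros of $\overline\Phi(j)$. If $m\in H_{2-k}(\ZZ_p)$, this section has no pole outside $\infty$.
\end{lem}

\begin{proof}
The series $\overline Q_k(V)\overline m$ is the reduction of $Q_k(T)m$, so the last claim is clear. In general, write $m=m_0+a$ with $m_0\in H_{2-k}(\QQ_p)$ and $a\in A^\Phi_{2-k}(\QQ_p)$. The series $m_0$ has bounded coefficients, so $Q_k(T)m_0\in A_{2-k}(\QQ_p)$.

We have $Ta\in A^{\Phi_1}_{2-k}(\QQ_p)$, where $\Phi_1(x)=\prod_{\Phi(y)=0}\Psi_p(x,y)$ and $\Psi_p$ is the modular polynomial. By Kronecker's congruence $\Psi_p\equiv(x^p-y)(x-y^p)\bmod p$, the polynomials $\overline\Phi_1$ and $\overline\Phi$ have the same set of roots. Iterating, we find a monic $\Phi'\in\ZZ[x]$, again with these roots modulo $p$, such that $Q_k(T)m=f/\Phi'(j)^n$ with $f$ holomorphic away from the cusps. The form $f$ has integral $q$-expansion, so we can reduce this identity modulo $p$.
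\end{proof}

The next proof uses the local computation of \cite[\S4.1]{BP}.

\begin{prop}\label{prop-nonmodular}
Assume that $k\not\equiv2\bmod(p-1)$. Let $m\in H_{2-k}(\ZZ_p)$. If $\overline m$ is the $q$-expansion of a rational section of $\omega^{2-k}$ on $\cX_{\FF_p}$, then the class of $m$ lies in $pL_k$.
\end{prop}

\begin{proof}
Call this section $\varphi$. Comparing $q$-expansions and weights, we see that $V$ acts on rational sections of $\omega^{2-k}$ by $\varphi\mapsto\varphi^p\overline E^{k-2}$. Let $x\neq\infty$ be a geometric point, and let $\nu_i$ be the order of $V^i\varphi$ at $x$, computed in an \'etale chart. We have
\[\nu_i-\nu=p^i(\nu_0-\nu),\]
where $\nu=-\frac{k-2}{p-1}$ if $x$ is supersingular, and $\nu=0$ otherwise.

Suppose that $\nu_0<0$. By our assumption on $k$, we have $\nu_0\neq\nu$, so the sequence $(\nu_i)$ is strictly monotone. The leading and constant coefficients of $\overline Q_k$ are non-zero. Hence $\overline Q_k(V)\varphi$ has order $\min(\nu_0,\nu_{\deg Q_k})<0$ at $x$. This contradicts Lemma~\ref{lem-modp}. Therefore $\varphi\in A_{2-k}(\FF_p)$. We lift $\varphi$ to $a\in A_{2-k}(\ZZ_p)$, and then $(m-a)/p\in H_{2-k}(\ZZ_p)$.
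\end{proof}

\section{Hida families}

\subsection{Interpolation modulo $p$-adic modular forms}\label{sec-first}
Let $\lambda\in\Hom_\Lambda(\bS,\Lambda)$. We extend it to $\bM$. For each $k\in\cK$, Lemma~\ref{lem-construct} gives a mock modular form $m_k\in H_{2-k}(\ZZ_p)$ with
\begin{equation}\label{eq-mk}
\langle m_k,f\rangle=\lambda_k(ef)\quad\text{for all $f\in B_k(\ZZ_p)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-kummer}]
The form $m_{k'}$ has the required shadow. By Proposition~\ref{prop-integral}~(3), any other $m'$ with this shadow satisfies \eqref{eq-mk} in weight $k'$ after we subtract a constant in $\ZZ_p$. We may therefore assume that $m'=m_{k'}$.

Write $k'=k+i(p-1)$, so that $E^i\equiv1\bmod p^n$. Let $f\in B_k(\ZZ_p)$, and choose $\bF\in\bM$ with $\bF_k=ef$. The specializations of $\Lambda$ at $k$ and $k'$ agree modulo $p^n$. Thus $\bF_{k'}\equiv ef\equiv e(E^if)\bmod p^n$, and
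\[\langle m_{k'},f\rangle\equiv\langle m_{k'},E^if\rangle=\lambda_{k'}(e(E^if))\equiv\lambda(\bF)_{k'}\equiv\lambda(\bF)_k=\langle m_k,f\rangle\mod p^n.\]
By Lemma~\ref{lem-duality} over $\ZZ/p^n\ZZ$, we have $m_{k'}\equiv m_k+a\bmod p^n$ for some $a\in A_{2-k}(\ZZ_p)$.
\end{proof}

\begin{prop}\label{prop-approx}
There is a series $\xx\in\Lambda((q))$ such that $\xx_k-m_k\in\cV_{2-k}$ for all $k\in\cK$.
\end{prop}

\begin{proof}
Let $f\in B_{k_0}(\ZZ_p)$. Each coefficient of $U^{n!}(\bE f)$ lies in the compact ring $\Lambda$, and converges at every $k\in\cK$ as $n\rightarrow\infty$. It therefore converges in $\Lambda$. We write $e(\bE f)$ for the coefficientwise limit. It specializes to $e(\bE_kf)$, so it belongs to $\bM$. Since $\bE$ is invertible, Lemma~\ref{lem-duality} over $\Lambda$ gives $\xx\in\Lambda((q))$ with
\[\langle\bE\xx,f\rangle=\lambda(e(\bE f))\quad\text{for all $f\in B_{k_0}(\ZZ_p)$.}\]

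Fix $k\in\cK$ and $n\geq1$. For some $i\geq0$, there is a holomorphic form $G$ over $\ZZ_p$, of weight $k-k_0+i(p-1)$, such that $G\equiv E^i\bE_k\bmod p^n$. By Lemma~\ref{lem-duality}, there is $y\in\ZZ_p((q))$ with
\[\langle y,f\rangle=\lambda_k(e(E^{-i}f))\quad\text{for all $f\in B_{k+i(p-1)}(\ZZ_p)$.}\]
We compare $E^iy$ with both $m_k$ and $\xx_k$. For $f\in B_k(\ZZ_p)$ we have $\langle E^iy,f\rangle=\lambda_k(ef)$. Hence
\[E^iy-m_k\in A_{2-k}(\ZZ_p).\]
For $f\in B_{k_0}(\ZZ_p)$ we have
\[\langle Gy,f\rangle=\lambda_k(e(E^{-i}Gf))\equiv\lambda_k(e(\bE_kf))=\langle\bE_k\xx_k,f\rangle\mod p^n.\]
We apply Lemma~\ref{lem-duality} over $\ZZ/p^n\ZZ$ and divide by $\bE_k$. This gives
\[E^iy-\xx_k\in\bE_k^{-1}A_{2-k_0}(\ZZ_p)+p^n\ZZ_p((q)).\]
Thus $\xx_k-m_k\in\cV_{2-k}+p^n\ZZ_p((q))$ for every $n$, which proves the proposition.
\end{proof}

\subsection{Exact interpolation}
In this subsection and the next, we assume that $\Phi$ covers the supersingular locus. Let $\cV_w^\Phi\subseteq\ZZ_p((q))$ be the set of limits of elements of $A^\Phi_w(\ZZ_p)$. It is a saturated submodule, and $\cV^\Phi_w\cV^\Phi_{w'}\subseteq\cV^\Phi_{w+w'}$.

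\begin{lem}\label{lem-dense}
\leavevmode
\begin{enumerate}
\item We have $\cV_w\subseteq\cV_w^\Phi$.
\item For every $n\in\ZZ$, some element of $A^\Phi_w(\ZZ_p)$ has leading term $q^n$.
\item For every $\delta\in\cV_w^\Phi$ and $s\geq0$, there is $a\in A_w^\Phi(\ZZ_p)$ with $\delta-a\in p^s\ZZ_p[[q]]$.
\end{enumerate}
\end{lem}

\begin{proof}
The level one form $\overline\Phi(j)/\overline E$ has no pole away from the cusp. It lifts to a form $h$ over $\ZZ_p$ with the same property. Then $u=Eh/\Phi(j)$ is congruent to $1$ modulo $p$, and $E^{-1}$ is the limit of the forms $h\Phi(j)^{-1}u^{p^n-1}$. This proves (1).

Since $\deg\Phi\geq1$, we can use the forms $E_4^aE_6^b\Delta^{-c}j^i\Phi(j)^{-l}$ for (2). For (3), we first approximate $\delta$ modulo $p^s$, and then correct the principal part using (2).
\end{proof}

\begin{lem}\label{lem-newton}
Let $\xx\in\Lambda((q))$. For $k\in\cK$, let $y_k\in\ZZ_p((q))$ be series with $\xx_k-y_k\in\cV^\Phi_{2-k}$. Then there is $\mm\in\xx+\Lambda[[q]]$ such that $\mm_k-y_k\in A^\Phi_{2-k}(\ZZ_p)$ for all $k\in\cK$. If $\xx_{k_1}=y_{k_1}$ for a given weight $k_1$, we can arrange that $\mm_{k_1}=y_{k_1}$.
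\end{lem}

\begin{proof}
We use Newton's interpolation method. Enumerate $\cK$ as $k_1,k_2,\ldots$, and put
\[\pi_r=\prod_{i<r}\bigl(1+t-(1+p)^{k_i}\bigr).\]
We construct series $\xx^{(r)}$, starting with $\xx^{(0)}=\xx$, such that $\xx^{(r)}_k-y_k$ lies in $\cV^\Phi_{2-k}$ for all $k$, and in $A^\Phi_{2-k}(\ZZ_p)$ for $k=k_1,\ldots,k_r$.

Suppose that $\xx^{(r-1)}$ has been constructed, and let $k=k_r$. The number $(\pi_r)_k$ is non-zero. By Lemma~\ref{lem-dense}~(3), we can write
\[\xx_k^{(r-1)}-y_k=a+(\pi_r)_k\,\varphi\]
with $a\in A^\Phi_{2-k}(\ZZ_p)$ and $\varphi\in\ZZ_p[[q]]$. By saturation, $\varphi\in\cV^\Phi_{2-k}$. We put
\[\xx^{(r)}=\xx^{(r-1)}-\pi_r\,\varphi\,\bE_k\bE^{-1}.\]
By Lemma~\ref{lem-dense}~(1), the correction specializes into $\cV^\Phi_{2-k'}$ at every $k'\in\cK$. It vanishes at $k_1,\ldots,k_{r-1}$, and $\xx^{(r)}_k-y_k=a$. This completes the induction.

The correction made at step $r$ lies in $\pi_r\Lambda[[q]]$, and $\pi_r$ lies in the $(r-1)$-st power of the maximal ideal of $\Lambda$. So the series $\xx^{(r)}$ converge to an element $\mm\in\xx+\Lambda[[q]]$, and $\mm_{k_r}=\xx^{(r)}_{k_r}$. For the last claim, we take $a=\varphi=0$ at the first step.
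\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
Let $\xx$ be the series of Proposition~\ref{prop-approx}. By Lemma~\ref{lem-dense}~(2), we can remove its principal part by subtracting a $\Lambda$-linear combination of series $a\bE^{-1}$ with $a\in A^\Phi_{2-k_0}(\ZZ_p)$. We then have $\xx\in\Lambda[[q]]$ and $\xx_k-m_k\in\cV^\Phi_{2-k}$ for all $k\in\cK$. Lemma~\ref{lem-newton} gives $\mm\in\Lambda[[q]]$ with $\mm_k\in m_k+A^\Phi_{2-k}(\ZZ_p)$ for all $k\in\cK$.
\end{proof}

\begin{rem}
Consider a Hida family of newforms with coefficients in a domain $\mathbb{I}$ which is finite over $\Lambda$. It determines a non-zero Hecke eigenvector in $\Hom_\Lambda(\bS,\Lambda)\otimes_\Lambda\mathbb{I}$, up to scaling. By linearity, Theorem~\ref{thm-exist} gives a series in $\mathbb{I}[[q]]$ whose specializations above $\cK$ are mock modular forms. Their shadows are multiples of the newforms in the family, and all but finitely many are non-zero.
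\end{rem}

\subsection{The control theorem}

\begin{proof}[Proof of Theorem~\ref{thm-control}]
Choose a basis $\lambda^1,\ldots,\lambda^d$ of $\Hom_\Lambda(\bS,\Lambda)$. Let $\mm^1,\ldots,\mm^d$ be the families just constructed, and put $\mm^0=1$. Let $k\in\cK$. Modulo $A^\Phi_{2-k}(\ZZ_p)$, the series $\mm^0_k,\ldots,\mm_k^d$ are represented by elements of $H_{2-k}(\ZZ_p)$. These elements form a basis of $L_k$ by Proposition~\ref{prop-integral}~(3). Hence every element of $H^\Phi_{2-k}(\ZZ_p)$ lies in $A^\Phi_{2-k}(\QQ_p)+\sum_i\QQ_p\mm_k^i$.

Since $k_0\neq p+1$, Proposition~\ref{prop-nonmodular} applies. It shows that the $\mm^i_k$ are linearly independent over $\FF_p$ modulo $A^\Phi_{2-k}(\ZZ_p)+p\ZZ_p((q))$. Therefore
\begin{equation}\label{eq-decomp}
H^\Phi_{2-k}(\ZZ_p)=A^\Phi_{2-k}(\ZZ_p)\oplus\bigoplus_{i=0}^d\ZZ_p\,\mm^i_k.
\end{equation}

The module $\ZZ_p((q))/A^\Phi_{2-k_0}(\ZZ_p)$ is torsion free, and the images of the $\mm^i_{k_0}$ in it are independent modulo $p$. They are therefore part of an orthonormal basis of its $p$-adic completion. We obtain linear maps $\rho_0,\ldots,\rho_d:\ZZ_p((q))\rightarrow\ZZ_p$ which vanish on $A^\Phi_{2-k_0}(\ZZ_p)$ and satisfy $\rho_i(\mm^l_{k_0})=\delta_{il}$. They are $p$-adically continuous, so they vanish on $\cV^\Phi_{2-k_0}$.

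We extend $\rho_i$ to a map $\Lambda((q))\rightarrow\Lambda$ by applying it to the coefficient of each power of $t$. By continuity, the extension commutes with every specialization. In particular it is $\Lambda$-linear. The matrix $(\rho_i(\bE\mm^l))_{i,l}$ specializes to the identity at $k_0$, so it is invertible over $\Lambda$.

Let $\mm\in\bH^\Phi$. There are unique $c_0,\ldots,c_d\in\Lambda$ such that $\mm'=\mm-\sum_lc_l\mm^l$ satisfies $\rho_i(\bE\mm')=0$ for all $i$. For $k\in\cK$, write $\mm'_k=a+\sum_lx_l\mm^l_k$ according to \eqref{eq-decomp}. As $\bE_ka\in\cV^\Phi_{2-k_0}$, we get
\[\sum_lx_l\,\rho_i(\bE\mm^l)_k=0\quad\text{for all $i$.}\]
So all the $x_l$ vanish, and $\mm'\in\bA^\Phi$. Together with \eqref{eq-decomp}, this shows that $\bH^\Phi=\bA^\Phi\oplus\bigoplus_l\Lambda\mm^l$. The shadows of $\mm$ are given by $\lambda=\sum_{l\geq1}c_l\lambda^l$. This $\lambda$ is unique, because $\lambda_k\circ e$ determines $\lambda_k$ and $\cK$ is infinite. This proves (1).

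For (2), it is enough by \eqref{eq-decomp} to lift an element $a\in A^\Phi_{2-k}(\ZZ_p)$. We apply Lemma~\ref{lem-newton} to $\xx=a\bE_k\bE^{-1}$, with $k_1=k$, $y_k=a$, and $y_{k'}=0$ for $k'\neq k$.
\end{proof}

\begin{rem}\label{rem-11}
Let $N=1$, $p=11$, $k=k_0=12$ and $\Phi=x(x-1728)$. We have $\tau(11)\equiv1\bmod11$, so there is a form $m=q^{-1}+O(1)$ in $H_{-10}(\ZZ_{11})$. The series $(T-\tau(11))m$ has shadow zero. Hence $\overline m^{11}-\overline m$ lies in $A_{-10}(\FF_{11})+\FF_{11}$. It has the same principal part as $(j^{11}-j)/\overline E\in A_{-10}(\FF_{11})$, so the two differ by a constant. It follows that $m\equiv j+c\bmod11$ for some $c\in\ZZ$.

The series $(m-j/E-c)/11$ therefore lies in $H^\Phi_{-10}(\ZZ_{11})$, and its shadow takes the value $1/11$ on $\Delta$. The two assertions of Theorem~\ref{thm-control} cannot both hold in this case.
\end{rem}

\subsection{The supersingular poles are necessary}

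\begin{proof}[Proof of Theorem~\ref{thm-nogo}]
Let $x$ be a supersingular point of $\cX_{\FF_p}$ at which $\overline\Phi(j)$ does not vanish. Suppose that $\mm\in\bH^\Phi$ is not constant. After subtracting its constant term, we can choose $k_1\in\cK$ and $s\geq0$ such that $p^{-s}\mm_{k_1}$ is integral, with non-zero reduction $y\in\FF_p((q))$.

For every $k\in\cK$ with $k\equiv k_1\bmod p^s$, the series $p^{-s}\mm_k$ lies in $H^\Phi_{2-k}(\ZZ_p)$ and reduces to $y$. The degree of $Q_k$ does not depend on $k$, by (H2) and Proposition~\ref{prop-integral}~(3). So there is an infinite set $\cK'$ of these weights on which $\overline Q_k$ is a fixed polynomial $\overline Q$.

By Lemma~\ref{lem-modp}, for each $k\in\cK'$ the series $\overline Q(V)y$ is the $q$-expansion of a rational section $\varphi_k$ of $\omega^{2-k}$ with no pole at $x$. For $k<k'$ in $\cK'$, we have
\[\varphi_k=\overline E^{(k'-k)/(p-1)}\varphi_{k'},\]
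since both sides have the same weight and the same $q$-expansion. Letting $k'$ grow, we see that $\varphi_k$ vanishes to infinite order at $x$. Thus $\overline Q(V)y=0$.

Now $y=\sum_{n\neq0}y_nq^n$ is non-zero. Choose $n$ of minimal $p$-adic valuation such that $y_n\neq0$. The coefficient of $q^n$ in $\overline Q(V)y$ is $\overline Q(0)y_n$, which is non-zero. This is a contradiction.
\end{proof}

\section{Coleman families}

We take the notation and hypotheses of Theorem~\ref{thm-coleman}. The weight map makes $\cO(Z)$ a $\Lambda$-algebra. For $p\nmid n$, let $[n]\in\Lambda$ be the element with $[n]_k=n^{1-k}$ for all $k\in\cK$. We put
\[\xx=\sum_{r\geq0}\ \sum_{p\nmid n}\alpha^{-r}[n]\,a_n\,q^{np^r}\in\cO(Z)[[q]].\]
The series $(1-\alpha^{-1}V)\xx=\sum_{p\nmid n}[n]a_nq^n$ has bounded coefficients.

\subsection{Classical points}
The following lemma is a variant of results in \cite{BGK}. Its proof by de Rham cohomology follows \cite{CC}.

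\begin{lem}\label{lem-classical}
Let $z\in Z^{\mathrm{cl}}$ have weight $k$ and residue field $K$. There is $m_z\in H_{2-k}(K)$ with $\xx_z-m_z\in M^\dagger_{2-k}(\infty)$, whose shadow is a non-zero eigenvector with the Hecke eigenvalues of $g_z$ away from $N$.
\end{lem}

\begin{proof}
Write $g=g_z$. We keep the letter $\alpha$ for its value at $z$, and we put $\beta=p^{k-1}/\alpha$. Both $\alpha$ and $\beta$ have valuation less than $k-1$. We have $\sum_{p\nmid n}a_n(g)q^n=(1-\alpha V)(1-\beta V)g$, and therefore
\[\theta^{k-1}\xx_z=g-\alpha Vg.\]

Over $\CC$, take a harmonic Maass form with shadow $g$ whose only pole is at $\infty$. Its image under $T_\ell^\vee-a_\ell(g)$ is a harmonic Maass form with shadow zero, and so it is a modular form. Hence $H_{2-k}/A_{2-k}$ contains an eigenvector for all the $T_\ell^\vee$ with $\ell\nmid N$, which has eigenvalues $a_\ell(g)$ and non-zero shadow. This is a statement of linear algebra over the coefficient field of $g$. We can therefore choose such an eigenvector over $K$, and represent it by $m\in H_{2-k}(K)$.

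The class of $\theta^{k-1}m$ in $C_k$ is killed by $T_\ell-a_\ell(g)$ for $\ell\nmid Np$. It is also killed by
\[U(T_p-a_p(g))=(U-\alpha)(U-\beta).\]
By (C2) and the theory of newforms, it is the class of $ug+v(g-\alpha Vg)$ for some $u,v\in K$. This means that
\[m-u\tilde g-c-v\xx_z\in M_{2-k}^\dagger(\infty)\]
for some $c\in K$. The series $m-u\tilde g-c$ lies in $H_{2-k}(K)$ and has the same shadow as $m$. This shadow is non-zero, so $v\neq0$ by Lemma~\ref{lem-oc}. We take $m_z=(m-u\tilde g-c)/v$.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm-coleman}]
The set $Z^{\mathrm{cl}}$ is countable, and we enumerate it as $z_1,z_2,\ldots$. We construct series $\xx^{(r)}\in\cO(Z)[[q]]$, starting with $\xx^{(0)}=\xx$. We require that, for each $z\in Z^{\mathrm{cl}}$ of weight $k$ and residue field $K$, the difference $\xx^{(r)}_z-m_z$ lies in $\cV^\Phi_{2-k}\otimes K$, and that it lies in $A^\Phi_{2-k}(K)$ if $z\in\{z_1,\ldots,z_r\}$. For $r=0$ this follows from Lemmas~\ref{lem-classical} and~\ref{lem-dense}~(1).

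Suppose that $\xx^{(r-1)}$ has been constructed, and let $z=z_r$. By the Chinese remainder theorem, there are functions $b_1,\ldots,b_l\in\cO(Z)$ which vanish at $z_1,\ldots,z_{r-1}$ and whose values at $z$ form a basis of $K$ over $\QQ_p$. By Lemma~\ref{lem-dense}~(3), for any $s\geq0$ we can write
\[\xx_z^{(r-1)}-m_z=a+\sum_ib_i(z)\varphi_i,\]
with $a\in A^\Phi_{2-k}(K)$ and $\varphi_i\in\cV^\Phi_{2-k}\cap p^s\ZZ_p[[q]]$. We put
\[\xx^{(r)}=\xx^{(r-1)}-\sum_ib_i\,\varphi_i\,\bE_k\bE^{-1}.\]
This series has the required properties. We take $s$ so large that all coefficients of the correction have supremum norm at most $p^{-r}$.

The series $\xx^{(r)}$ then converge to a series $\mm$ such that $\mm-\xx$ has bounded coefficients. This gives (1). We have $\mm_{z_r}=\xx^{(r)}_{z_r}$ for all $r$, which gives (2).
\end{proof}

\begin{rem}
This argument does not extend to slope zero. If $g$ is an ordinary form with complex multiplication and $\alpha$ is the unit root, then $g-\alpha Vg$ lies in $\theta^{k-1}M_{2-k}^\dagger$ \cite[\S7]{Col96}. Up to a constant, $\xx_z$ is then overconvergent, and it carries no shadow. Theorem~\ref{thm-exist} applies to these families as well.
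\end{rem}

\end{document}
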